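\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\g}{\gamma}\newcommand{\ve}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}

\title{Possible distributions of 1D resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer two questions about resonances of one-dimensional Schr\"odinger
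operators. For super-exponentially decaying potentials we disprove Froese's
conjecture of 1997: the Fourier transform of the potential does not determine
the asymptotics of the resonances in the conjectured way. For compactly
supported potentials we describe all sequences that can be part of a resonance
set, and we find the least length of the support of a smooth potential having a
given sequence among its resonances. The proofs use the Jensen formula, in a
quadrant and in a half-plane, and a condition of Carleson type.
\end{abstract}

\maketitle

\section{Introduction and main results}

We ask which distributions of resonances can occur for the operator
$H=-d^2/dx^2+q$ in the following settings:
$$
\begin{aligned}
&\text{Case 1:}\quad L^2(\R);\\
&\text{Case 2:}\quad L^2(\R_+)\ \text{with the Dirichlet condition at } 0;\\
&\text{Case 3:}\quad L^2(\R_+)\ \text{with the Neumann condition at } 0.
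\end{aligned}
$$
The potential is real and decays super-exponentially, that is,
$\int e^{N|x|}|q|\,dx<\infty$ for every $N$. Let $\psi_\pm(x,k)$ be the
solutions of $-\psi''+q\psi=k^2\psi$ that behave like $e^{\pm ikx}$ as
$x\to\pm\infty$. They are entire in $k$. In Cases 1, 2, 3 we put, respectively,
$$
F=w:=\psi_-\psi_+'-\psi_-'\psi_+,\qquad F=\psi_+(0,\cdot),\qquad
F=\psi_+'(0,\cdot).
$$
The resonances are the zeros of $F$ in the open lower half-plane $\C_-$,
counted with multiplicity. They are symmetric under $k\mapsto-\ol k$. If $q$
has compact support, then $\g(q)$ denotes the diameter of $\supp q$ in Case 1
and $\sup\supp q$ in Cases 2 and 3. For an entire function $G$ with zeros $k_n$
in $\C_-$ we write
$$
\cN(r,G)=\#\{n:|k_n|\le r\},\qquad
\Sigma(r,G)=\sum_{|k_n|\le r}|\Im k_n^{-2}|.
$$

Three restrictions are known for compactly supported potentials. The first is
classical: the resonances lie below a logarithmic curve. The second is the
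counting law of Zworski \cite{Z87}, see also \cite{F97}, \cite{S00}:
\begin{equation}\label{Z}
\cN(r,w)=\frac{2\g(q)}{\pi}\,r+o(r),\qquad r\to\infty .
\end{equation}
The third is due to Korotyaev \cite{K16}. He applied the Jensen formula in
discs with real centres, where unitarity bounds $|w|$ from below, and found
that every such disc of radius $r\ge1$ contains at most $Cr$ resonances. After
a shift, the resonances therefore form a Carleson measure.

Without compact support the counting function may grow faster than linearly.
Let
$$
\wh q(k)=\int_\R e^{-ikx}q(x)\,dx,\qquad \Phi(k)=1+\wh q(2k)\,\wh q(-2k).
$$
Froese \cite{F97} conjectured the following for Case 1: \emph{if $q$ decays
super-exponentially and $\wh q$ has completely regular growth, then the
resonances have the same asymptotic distribution as the zeros of $\Phi$ in
$\C_-$.} He proved this for a class of potentials containing the Gaussians.
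Our first theorem shows that the conjecture is false.

\begin{theorem}\label{T1}
Consider Case 1 and let $r\to\infty$.

i) Let $q=e^{-x^2}\cos(ax^2)$ with $a>1$. Then
\begin{equation}\label{i}
\Sigma(r,w)=\frac2\pi\log r+O(1),\qquad
\Sigma(r,\Phi)\le\frac{2}{1+a^2}\cdot\frac2\pi\log r+O(1).
\end{equation}
Moreover,
$\limsup r^{-2}\cN(r,w)\ge1/\pi$ and $\limsup r^{-2}\cN(r,\Phi)\le 6/a$.

ii) Let $q=e^{-x^2}\cos(x^{2m})$ with an integer $m\ge2$. Then
$$
cr^2\le\cN(r,w)\le Cr^2,\qquad \cN(r,\Phi)=O\big(r^{2m/(2m-1)}\big)
$$
for some $c,C>0$.

iii) Let $q=p'+p^2$ with $p=xe^{-x^2}\cos(2x^2)$. Then
$$
\Sigma(r,w)\le\frac23\cdot\frac2\pi\log r+O(1),\qquad
\Sigma(r,\Phi)=\frac2\pi\log r+O(1).
$$
\end{theorem}

In i) and iii) the function $\wh q$ is an exponential polynomial in $k^2$, so
it has completely regular growth. If the numbers of zeros of $w$ and $\Phi$ in
sectors agreed up to $o(r^2)$, then summation by parts would give
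$\Sigma(r,w)-\Sigma(r,\Phi)=o(\log r)$. Hence i) and iii) are counterexamples,
and the conjectured formula errs in opposite directions in the two. For
$a\ge20$ it gives the wrong total number of resonances, and in ii) it gives the
wrong order of growth.

We return to compactly supported potentials. By a \emph{symmetric sequence} we
mean a sequence $\La\subset\C_-$, repetitions allowed, that has no finite
accumulation point and is invariant under $k\mapsto-\ol k$. We put
$$
P_\La(t)=\sum_{\la\in\La}\frac{|\Im\la|}{|t-\la|^2},\quad t\in\R,
\qquad\qquad \g_*(\La)=\limsup_{t\to\infty}P_\La(t).
$$
We say that $q$ \emph{realizes} $\La$ if every point of $\La$ is a resonance
whose multiplicity is at least its number of repetitions. We call $q$
\emph{smooth} if $q\in C^\infty(\R)$ in Case 1, and $q\in C^\infty[0,\infty)$
in Cases 2 and 3. The second theorem decides which sequences can be realized.

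\begin{theorem}\label{T2}
Let $\La$ be a symmetric sequence. In each of Cases 1, 2, 3 the following
holds.

i) $\La$ is realized by a real integrable potential with compact support if and
only if
\begin{equation}\label{C}
\sup_{t\in\R}P_\La(t)<\infty
\end{equation}
and, for some $c>0$,
\begin{equation}\label{L}
|\Im\la|\ge c\log(2+|\la|)\qquad\text{for all }\la\in\La .
\end{equation}

ii) $\La$ is realized by a real smooth potential with compact support if and
only if \eqref{C} holds and
\begin{equation}\label{LL}
|\Im\la|/\log|\la|\to\infty\qquad\text{as }|\la|\to\infty,\ \la\in\La .
\end{equation}

iii) If \eqref{C} and \eqref{LL} hold, then
\begin{equation}\label{rad}
\inf\{\g(q):\ q \text{ is smooth, has compact support and realizes }\La\}
=\g_*(\La).
\end{equation}
\end{theorem}

{\bf Remark.} 1) Condition \eqref{C} is the exact form of the Carleson
estimate. Integrating $P_\La$ over $[t-2r,t+2r]$, we see that the disc
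$\{|k-t|\le r\}$ contains at most $\frac8\pi r\sup P_\La$ points of $\La$. The
converse fails. For $n\ge1$ and $n^2<j\le n^2+n$, place $2^j$ points at each of
$\pm t_n-2^ji$, where $t_n=2^{n^2+2n}$. This sequence satisfies the Blaschke
condition, the Carleson condition and \eqref{LL}, but $P_\La(t_n)\ge n$.

2) A Blaschke sequence in a sector $\{-\Im k\ge c|\Re k|\}$ has
$\g_*(\La)=0$. It is therefore realized by smooth potentials with arbitrarily
short support.

3) For $\La=\{n-i\log^2(2+|n|)\}_{n\in\Z}$ we have $\g_*(\La)=\pi$. In view of
\eqref{Z}, the prescribed points can make up a proportion of all resonances that
is arbitrarily close to one.

4) The operators we construct have no negative eigenvalues. We do not decide
whether the infimum in \eqref{rad} is attained. For integrable potentials we
prove only the lower bound $\g(q)\ge\g_*(\La)$.

5) Theorem \ref{T1} comes from the second Born term. On the imaginary axis it
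equals $\int e^{2\ka x}(\int_x^\infty q)^2dx$, and no oscillation of $q$ can
cancel it. For rapidly oscillating potentials with compact support, quadratic
effective potentials of this kind are well known, see \cite{DVW14},
\cite{D18}.

\medskip

Korotyaev \cite{K04}, \cite{K05} characterized the Jost functions of compactly
supported potentials, and Baranov, Belov and Poltoratski \cite{BBP17} described
the corresponding de Branges functions. Both descriptions are in terms of an
entire function and not of the position of its zeros. The work closest to
Theorem \ref{T2} is that of Belov and Gubkin \cite{BG26} on the half-line. They
realized every Blaschke sequence in a sector and gave sufficient conditions in
wider domains. The necessity of \eqref{C} is stated there as Lemma 6.1 and is
attributed to earlier work, and the necessity of \eqref{L} and \eqref{LL} is
classical. What is new in Theorem \ref{T2} is that these conditions are
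sufficient, together with formula \eqref{rad}. This formula is an analogue of
the Beurling--Malliavin formula for the radius of completeness \cite{BM67}. For
resonances in logarithmic regions see also \cite{Cu26}.

Both proofs start from the idea of \cite{K16}: use the Jensen formula where the
real axis provides a lower bound. For Theorem \ref{T1} we use it in a quadrant.
For Theorem \ref{T2} we use it in a half-plane and then reverse the argument.
Condition \eqref{C} says that a certain weight is subharmonic, and a
$\ol\partial$-problem with this weight produces the Jost function. The use of
$\ol\partial$-estimates for interpolation is standard, see \cite{H90},
\cite{BT79}.

\section{Proof}

Throughout, $v(k)=\max\{0,-\Im k\}$.

\subsection{Estimates for entire functions.}
We begin with the count in a quadrant.

\begin{lemma}\label{L1}
Let $G$ be entire, with $G(-\ol k)=\ol{G(k)}$ and $\log|G(k)|\le C(1+|k|^2)$,
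and let $\log|G(t)|=O(\log t)$ as $t\to+\infty$. Suppose that, for some
$\alpha\ge0$,
$$
\log|G(-i\ka)|\le\alpha\ka^2+O(\ka),\qquad\ka\to+\infty.
$$
Then $\Sigma(r,G)\le\frac{2\alpha}\pi\log r+O(1)$. If the hypothesis holds with
equality, then so does the conclusion.
\end{lemma}

\begin{proof}
The Jensen formula gives
\begin{equation}\label{J}
\cN(r,G)=O(r^2),\qquad
\int_0^{2\pi}\big|\log|G(re^{i\theta})|\big|\,d\theta=O(r^2).
\end{equation}
Let $g(z)=G(\sqrt z)$ for $\Im z\le0$, where the root lies in the fourth
quadrant, and let $z_n$ be the zeros of $g$. Carleman's form of the Jensen
formula \cite[Lecture 24]{L96} reads
\begin{multline*}
\sum_{1<|z_n|<T}\Big(\frac1{|z_n|}-\frac{|z_n|}{T^2}\Big)|\sin\arg z_n|
=\frac1{\pi T}\int_{-\pi}^0\log|g(Te^{i\theta})|\,|\sin\theta|\,d\theta\\
+\frac1{2\pi}\int_1^T\Big(\frac1{x^2}-\frac1{T^2}\Big)\log|g(x)g(-x)|\,dx+O(1).
\end{multline*}
Take $T=r^2$. By \eqref{J} and the symmetry of $G$, the left side is
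$\frac12\Sigma(r,G)+O(1)$, and the first term on the right is $O(1)$. In the
last integral the weight is non-negative and
$\log|g(x)g(-x)|\le\alpha x+O(\sqrt x)$ for large $x$. So this term is at most
$\frac\alpha\pi\log r+O(1)$, with equality if the hypothesis is an equality.
\end{proof}

For a symmetric Blaschke sequence $\La$ put
$$
\beta_\La(k)=\sum_{\la\in\La}\log\Big|\frac{k-\ol\la}{k-\la}\Big|,\quad k\in\C_-,
\qquad\qquad d_\La(t)=\dist(t,\La).
$$
Thus $e^{-\beta_\La}$ is the modulus of the Blaschke product. Condition
\eqref{L} implies $d_\La(t)\ge c_1\log(2+|t|)$ for some $c_1>0$, and
\eqref{LL} implies $d_\La(t)/\log|t|\to\infty$.

\begin{lemma}\label{L2}
Let $0<\delta<1$ and $0<y\le\delta d_\La(t)$. Then
\begin{equation}\label{B}
\frac{2yP_\La(t)}{(1+\delta)^2}\le\beta_\La(t-iy)\le\frac{2yP_\La(t)}{(1-\delta)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $k=t-iy$ we have $|k-\ol\la|^2-|k-\la|^2=4y|\Im\la|$. The inequalities
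$1-1/s\le\log s\le s-1$ give
$$
\frac{2y|\Im\la|}{|k-\ol\la|^2}\le\log\Big|\frac{k-\ol\la}{k-\la}\Big|
\le\frac{2y|\Im\la|}{|k-\la|^2}.
$$
It remains to note that $|k-\ol\la|\le(1+\delta)|t-\la|$ and
$|k-\la|\ge(1-\delta)|t-\la|$.
\end{proof}

{\bf Definition.} {\it For $\g>0$ and $n\ge2$, let $\cE_\g^n$ be the set of
even entire functions $Q$ of exponential type at most $2\g$ that are real on
$\R$ and satisfy $Q(t)=O(|t|^{-n})$ there. Let
$\cE_\g^\infty=\bigcap_n\cE_\g^n$.}

\smallskip
For $0<\ve<\frac12$ we fix a function $\phi\ge0$ in $C_0^\infty(0,\ve)$ with
$\int\phi=1$, and put $\vp(k)=\int\phi(x)e^{2ikx}dx$. Then
$\vp(-\ol k)=\ol{\vp(k)}$ and, for every $l$,
\begin{equation}\label{phi}
|\vp(k)|\le C_l(1+|k|)^{-l}e^{2\ve v(k)},\qquad
|\vp(t-iy)|\ge\tfrac12\quad\text{for }|t|\le1,\ y\ge0 .
\end{equation}

The next result is the core of Theorem \ref{T2}. Vanishing on $\La$ is always
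understood with multiplicity.

\begin{theorem}\label{T3}
Let $\La$ be a symmetric sequence satisfying \eqref{C}.

i) If \eqref{L} holds, then for every $n\ge2$ there are $\g>0$ and
$Q\in\cE_\g^n$ such that $Q>0$ on $\R$ and $1+Q$ vanishes on $\La$.

ii) If \eqref{LL} holds, then for every $\g>\g_*(\La)$ there is such a function
$Q$ in $\cE_\g^\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1. The weight.} Choose $\g_*(\La)<\g_2<\g_1$ and
$\delta,\ve\in(0,\frac12)$ so that
$$
\eta:=\g_1-\g_2(1-\delta)^{-2}>0 .
$$
In case ii) we do this with $\g_1+3\ve\le\g$. In case i) we take $\g_1$ so
large that $2\eta\delta c_1\ge n$, and put $\g=\g_1+3\ve$.

Split $\La$ into the finite part $\La_0=\La\cap\{|k|\le R\}$ and the rest
$\La_1$. As $R\to\infty$, the function $P_{\La_1}$ tends to zero locally
uniformly, and $d_0:=\inf_{\La_1}|\Im\la|\to\infty$. So for large $R$ we have
$\sup P_{\La_1}\le\g_2$ and $\delta d_0\ge2$. The constants in Step 2 do not
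depend on $R$. If $\La_1$ is empty, we put $f=1$ and go to Step 3. Otherwise
write $d=d_{\La_1}$ and define
$$
\Psi(k)=2\g_1v(k)-\beta_{\La_1}(k)\quad\text{in }\C_-,\qquad\qquad
\Psi=0\quad\text{in }\ol{\C_+}.
$$
Then $\Psi\le2\g_1v$, and \eqref{B} gives
\begin{equation}\label{Psi}
\Psi(t-iy)\ge2\eta y\qquad\text{for }0\le y\le\delta d(t).
\end{equation}
The function $\Psi$ is subharmonic off $\R$. Near $\R$ it is continuous and
non-negative, and it vanishes on $\R$. Hence it is subharmonic in $\C$.

\emph{Step 2. An entire function close to $1$ that vanishes on $\La_1$.}
Consider the Lipschitz function
$$
\chi(t-iy)=\min\{1,\max\{0,\delta d(t)-y\}\}.
$$
It equals $1$ for $y\le1$ and vanishes near $\La_1$. For $j\in\Z$ let $h_j$ be
the restriction of $\ol\partial\chi$ to the strip $j\le t<j+1$, extended by
zero. It is bounded by $1$ and supported in a set of area $1$ on which
$\delta d(j)-2\le y\le\delta d(t)$. By \eqref{phi} and \eqref{Psi},
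$$
\int_\C\Big|\frac{h_j(k)}{\vp(k-j)}\Big|^2e^{-2\Psi}\,dA\le C\epsilon_j^2,
\qquad \epsilon_j:=e^{-2\eta\delta d(j)} .
$$
We have $\epsilon_j\le e^{-2\eta\delta d_0}$. Also $\epsilon_j=O(|j|^{-n})$,
for the given $n$ in case i) and for every $n$ in case ii).

We use H\"ormander's theorem \cite[Theorem 4.4.2]{H90}: if $\Psi$ is
subharmonic in $\C$ and $\int|h|^2e^{-2\Psi}dA<\infty$, then $\ol\partial u=h$
has a solution with
$\int|u|^2e^{-2\Psi}(1+|k|^2)^{-2}dA\le\int|h|^2e^{-2\Psi}dA$. After a
translation it gives functions $u_j$ with
\begin{equation}\label{uj}
\ol\partial u_j=\frac{h_j}{\vp(\cdot-j)},\qquad
\int_\C\frac{|u_j|^2e^{-2\Psi}}{(1+|k-j|^2)^2}\,dA\le C\epsilon_j^2 .
\end{equation}
Put $u=\sum_j\vp(\cdot-j)u_j$, and let $D_k$ be the unit disc centred at $k$.
From \eqref{phi}, \eqref{uj} and $\Psi\le2\g_1v$ we obtain, for every $l$,
\begin{equation}\label{u}
\|u\|_{L^2(D_k)}\le C_l\,e^{2(\g_1+\ve)v(k)}\sum_j\epsilon_j(1+|k-j|)^{-l}.
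\end{equation}
In particular, the series converges in $L^2_{loc}$ and
$\ol\partial u=\ol\partial\chi$. So $f=\chi-u$ is entire, and
$|f|\le Ce^{2(\g_1+\ve)v}$ by the mean value inequality.

Let $\la$ occur $\nu$ times in $\La_1$. Near $\la$ we have $\chi=0$, every
$u_j$ is analytic, and $e^{-2\Psi}$ is comparable to $|k-\la|^{-2\nu}$. By
\eqref{uj} every $u_j$ vanishes at $\la$ to order at least $\nu$, and hence so
does $f$.

For real $t$ we have $f-1=-u$ on $D_t$. So \eqref{u} gives
$f(t)-1=O(|t|^{-n})$, and also $|f-1|\le\frac12$ on $\R$ once $R$ is large
enough. Replacing $f(k)$ by $\frac12\big(f(k)+\ol{f(-\ol k)}\big)$ preserves
all these properties and ensures that $f(k)f(-k)=|f(k)|^2$ on $\R$.

\emph{Step 3. Positivity and the finite part.} Put
$$
Q_1(k)=\sum_{j}c_j\,\vp(k-j)\vp(j-k),\qquad
c_j=e^{-|j|}+4\sup_{|t-j|\le1}\big|\,|f(t)|^{-2}-1\big|.
$$
Since $c_{-j}=c_j=O(|j|^{-n})$, we have $Q_1\in\cE_\ve^n$. By \eqref{phi},
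$1+Q_1>|f|^{-2}$ on $\R$.

The functions $x^le^{\pm2i\la x}$, with $l\ge0$ and distinct $\la\in\La_0$, are
linearly independent on $(0,\ve)$. Hence there is $g_0\in C_0^\infty(0,\ve)$
such that, for $b_0(k)=\int g_0(x)e^{2ikx}dx$, the function $b_0-1$ vanishes on
$\La_0$ and $b_0+1$ vanishes on $-\La_0$. Since $\La_0$ is symmetric, we may
replace $g_0$ by its real part. Then $1+b_0(k)b_0(-k)$ vanishes on $\La_0$ and
is at least $1$ on $\R$. The function $Q$ defined by
$$
1+Q(k)=f(k)f(-k)\,\big(1+Q_1(k)\big)\big(1+b_0(k)b_0(-k)\big)
$$
has type at most $2(\g_1+3\ve)$ and has all the required properties.
\end{proof}

We also need two factorizations, both of a classical kind.

\begin{lemma}\label{L4}
Let $Q\in\cE_\g^{10}$ and $Q>-1$ on $\R$.

i) We have $1+Q(k)=a(k)a(-k)$, where $a$ has no zeros in $\ol{\C_+}$ and
$a(k)=1+\int_0^\g K(x)e^{2ikx}dx$. Here $K\in C^3[0,\infty)$ is real and
vanishes for $x\ge\g$.

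ii) If $Q>0$ on $\R$, then $Q(k)=b(k)b(-k)$ with
$b(k)=\int_0^\g g(x)e^{2ikx}dx$, where $g\in C^3(\R)$ is real and supported in
$[0,\g]$.

If $Q\in\cE_\g^\infty$, then $K$ and $g$ are infinitely differentiable.
\end{lemma}

\begin{proof}
i) By the Paley--Wiener theorem, $Q=\int_{-\g}^{\g}M(x)e^{2ikx}dx$ with
$M\in C^8(\R)$. By the Wiener--L\'evy theorem,
$\log(1+Q)=\int_\R\ell(x)e^{2ikx}dx$ on $\R$, with a real even
$\ell\in L^1(\R)$. Put $a=\exp\int_0^\infty\ell(x)e^{2ikx}dx$. Then
$$
a=1+\int_0^\infty K(x)e^{2ikx}dx,\qquad \frac1a=1+\int_0^\infty L(x)e^{2ikx}dx,
$$
with real $K,L\in L^1(\R_+)$. The identity $a(k)=(1+Q(k))/a(-k)$ on $\R$ gives
$K(x)=M(x)+\int_0^\infty M(x+y)L(y)\,dy$ for $x>0$. So $K$ is as smooth as $M$
and vanishes for $x\ge\g$.

ii) Since $Q$ has exponential type and is bounded on $\R$, the function
$\log Q(t)/(1+t^2)$ is integrable. Let $b\in H^2(\C_+)$ be the outer function
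with $|b|^2=Q$ on $\R$ and $b(i)>0$. Then $b=\int_0^\infty g(x)e^{2ikx}dx$ with
real $g$. In $\C_-$ the function $e^{-2i\g k}Q(k)/b(-k)$ is a bounded function
divided by an outer one, and its boundary values $e^{-2i\g t}b(t)$ are in
$L^2$. By Smirnov's theorem it belongs to $H^2(\C_-)$, so $g=0$ for $x>\g$. The
smoothness of $g$ follows from $|b|=\sqrt Q$ on $\R$.
\end{proof}

\subsection{Estimates of resonances.}
We first compute the growth of $w$ for potentials with Gaussian decay.

\begin{lemma}\label{L5}
Let $q$ be real and even, with $|q(x)|\le C(1+x^2)e^{-x^2}$. Put
$$
I(x)=\int_x^\infty q(t)\,dt,\qquad
\sigma_1(\ka)=\int_\R e^{2\ka x}q\,dx,\qquad
\sigma_2(\ka)=\int_\R e^{2\ka x}I^2dx .
$$
Then $w$ and $\Phi$ satisfy the assumptions in the first sentence of Lemma
\ref{L1}. Moreover, $\Phi(-i\ka)=1+\sigma_1^2$ and, as $\ka\to+\infty$,
\begin{equation}\label{w}
w(-i\ka)=\frac{2\ka}{A}-\frac A{2\ka}
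\Big(\sigma_1-\sigma_2+O(\ka^4e^{\ka^2/3})\Big)^2,\qquad A=A(\ka)\to1 .
\end{equation}
\end{lemma}

\begin{proof}
The claims about $\Phi$ follow from $\Phi=1+|\wh q(2\cdot)|^2$ on $\R$ and
$\wh q(\pm2i\ka)=\sigma_1$. Recall the standard identities
$$
w(k)=2ik-\int_\R e^{ikx}q\psi_-\,dx,\qquad
s(k):=\int_\R e^{-ikx}q\psi_-\,dx,
$$
\begin{equation}\label{uni}
w(k)w(-k)=4k^2+s(k)s(-k).
\end{equation}
The last one expresses the unitarity of the scattering matrix. The function
$s(k)$ is the Wronskian of $\psi_+(\cdot,-k)$ and $\psi_-(\cdot,k)$. Since $q$
is even, $\psi_+(x,k)=\psi_-(-x,k)$, and so $s$ is even.

For $k\in\ol{\C_+}$ with $|k|\ge1$, the function $e^{ikx}\psi_-$ is uniformly
bounded. Hence $w=2ik+O(1)$ and $\log|s|\le C|k|^2$ there. Now \eqref{uni}
gives $\log|w|\le C(1+|k|^2)$ in $\C$, and $2|t|\le|w(t)|\le2|t|+C$ on $\R$.

Let $y(x)=e^{-\ka x}\psi_-(x,i\ka)$ and
$$
A=-\frac{w(i\ka)}{2\ka}=1+\frac1{2\ka}\int_\R qy\,dx=1+O(1/\ka).
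$$
The Volterra equation
$y(x)=1+\frac1{2\ka}\int_{-\infty}^x(1-e^{-2\ka(x-t)})q(t)y(t)\,dt$ can be
rewritten as
$$
y(x)=A-\frac1{2\ka}\int_\R e^{-2\ka(x-t)_+}q(t)y(t)\,dt .
$$
For large $\ka$ its iterations converge uniformly. Inserting them into
$s(i\ka)=\int e^{2\ka x}qy\,dx$, we get
$s(i\ka)=A\sum_{n\ge1}(-1)^{n-1}s_n$, where
$$
s_n=(2\ka)^{1-n}\int_{\R^n}e^{2\ka\xi}q(x_1)\cdots q(x_n)\,dx,\qquad
\xi=x_1-\sum_{j<n}(x_j-x_{j+1})_+ .
$$
Clearly $s_1=\sigma_1$. For $n=2$ we have $\xi=\min\{x_1,x_2\}$ and
$e^{2\ka\xi}/(2\ka)=\int_{-\infty}^{\xi}e^{2\ka x}dx$, so $s_2=\sigma_2$. For
$n\ge3$ we have $\xi\le\min_jx_j\le\frac13(x_1+x_2+x_3)$. Hence
$$
|s_n|\le(2\ka)^{1-n}\|q\|_{L^1}^{n-3}\Big(\int_\R e^{2\ka x/3}|q|\,dx\Big)^3,
\qquad \int_\R e^{2\ka x/3}|q|\,dx\le C\ka^2e^{\ka^2/9}.
$$
Thus $\sum_{n\ge3}|s_n|=O(\ka^4e^{\ka^2/3})$, and \eqref{w} follows from
\eqref{uni} at $k=i\ka$.
\end{proof}

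Next we derive the necessary conditions of Theorem \ref{T2}, with the sharp
constant.

\begin{lemma}\label{L6}
In any of Cases 1, 2, 3, let $q$ be real and integrable with compact support,
and let $\La$ be the sequence of all its resonances. Then \eqref{C} and
\eqref{L} hold, and $\g_*(\La)\le\g(q)$. If $q$ is smooth, then \eqref{LL}
holds.
\end{lemma}

\begin{proof}
We may assume that $\supp q\subset[0,\g]$ with $\g=\g(q)$. Let $F_0$ be $2ik$,
$1$, $ik$ in Cases 1, 2, 3, respectively. For $|k|\ge1$ we have
\begin{equation}\label{F}
|F/F_0-1|\le C_n\big(|k|^{-1}+|k|^{-n}e^{2\g v(k)}\big).
\end{equation}
For $n=1$ this is the usual estimate from the Volterra equation. For smooth $q$
it holds for all $n$. Indeed,
$\psi_+(x,k)=e^{ikx}+\int_x^\infty T(x,y)e^{iky}dy$, where $T$ is smooth for
$0\le x\le y$ and vanishes for $x+y\ge2\g$, see \cite[Chapter 3]{M86}. One
integrates by parts in $y$, using $w=ik\psi_+(0,k)+\psi_+'(0,k)$ in Case 1.
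Estimate \eqref{F} implies \eqref{L}, and it implies \eqref{LL} if $q$ is
smooth.

The function $G(k)=e^{-2i\g k}F(k)/F_0(k-i)$ is bounded and analytic in
$\ol{\C_-}$, and its zeros in $\C_-$ are the points of $\La$. So $\La$ is a
Blaschke sequence and $P_\La$ is continuous. The Poisson--Jensen inequality
gives
$$
\beta_\La(t-i)\le-\log|G(t-i)|+\frac1\pi\int_\R\frac{\log^+|G(x)|}{1+(x-t)^2}\,dx .
$$
By \eqref{F}, $|G(t)|\to1$ and $|G(t-i)|\to e^{-2\g}$ as $|t|\to\infty$. Hence
$\limsup\beta_\La(t-i)\le2\g$. Since $d_\La(t)\to\infty$, Lemma \ref{L2}
applies for large $|t|$ with $y=1$ and any $\delta>0$. It gives
$\g_*(\La)\le\g$, and \eqref{C} follows.
\end{proof}

To pass from entire functions to potentials we use Marchenko's theorem
\cite[Theorem 3.3.3]{M86} in the following form. Let
$S(k)=1-\int_\R\cF(x)e^{-ikx}dx$ with a real $\cF\in L^1(\R)$. Assume that
$|S|=1$ on $\R$, that $S(0)=1$, that $\arg S$ has zero increment along $\R$,
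and that $\cF$ is locally absolutely continuous on $(0,\infty)$ with
$\int_0^\infty x|\cF'|\,dx<\infty$. Then $S(k)=\psi_+(0,-k)/\psi_+(0,k)$ for a
real potential $q$ on $\R_+$ with $\int x|q|\,dx<\infty$ whose Dirichlet
operator has no eigenvalues. This potential is $q=-2\frac d{dx}T(x,x)$, where
\begin{equation}\label{M}
T(x,y)+\cF(x+y)+\int_x^\infty T(x,z)\cF(z+y)\,dz=0,\qquad y\ge x .
\end{equation}
The next lemma is essentially a part of the characterization in \cite{K04}.

\begin{lemma}\label{L7}
Let $f(k)=1+\int_0^\g K(x)e^{2ikx}dx$ have no zeros in $\ol{\C_+}$, where
$K\in C^3[0,\infty)$ is real and vanishes for $x\ge\g$. Then
$f=\psi_+(0,\cdot)$ for a real potential $q\in C^2[0,\infty)$ supported in
$[0,\g]$, and $q$ is smooth if $K$ is. The Weyl function
$m(k)=\psi_+'(0,k)/f(k)$ is the only function analytic in $\C_+$ and continuous
in $\ol{\C_+}$ such that
\begin{equation}\label{m}
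\Im m(t)=\frac t{|f(t)|^2}\quad\text{on }\R,\qquad\quad
m(k)-ik\to0\quad\text{as }k\to\infty\text{ in }\ol{\C_+}.
\end{equation}
\end{lemma}

\begin{proof}
By Wiener's lemma, $1/f=1+\int_0^\infty L(x)e^{2ikx}dx$ with
$L\in L^1(\R_+)$. For $S(k)=f(-k)/f(k)$ we find
$$
2\cF(2x)=-K(x)-\int_0^\infty K(x+y)L(y)\,dy,\qquad x>0 .
$$
So on $[0,\infty)$ the function $\cF$ is as smooth as $K$, and it vanishes
beyond $2\g$. Marchenko's theorem applies, and \eqref{M} shows that $q=0$ for
$x\ge\g$.

For small $c>0$ we have $\sup_\R|S-c/f^2|=\sup_\R|1-c/|f|^2|<1$, and $c/f^2$ is
bounded and analytic in $\C_+$. Hence the Hankel operator in \eqref{M} has norm
less than one for every $x\ge0$. Written in the variables $y-x$ and $z-x$,
\eqref{M} is therefore a uniquely solvable Fredholm equation on $[0,2\g]$ whose
kernel depends on $x\ge0$ as smoothly as $\cF$. This gives the regularity of
$q$.

The quotient $\psi_+(0,\cdot)/f$ is bounded and analytic in $\C_+$, is even on
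$\R$, and tends to $1$. By Liouville's theorem it equals $1$. The first
relation in \eqref{m} is the Wronskian identity for $\psi_+$ and $\ol{\psi_+}$,
and the second is the usual high-energy asymptotics. Uniqueness follows from
the maximum principle applied to the imaginary part of a difference.
\end{proof}

{\bf Proof of Theorem \ref{T1}.} All the potentials satisfy the assumptions of
Lemma \ref{L5}.

i), ii) Write $q=e^{-x^2}\cos(ax^{2m})$, with $m=1$ in i) and $a=1$ in ii). We
first show that
\begin{equation}\label{s2}
\log\sigma_2(\ka)=\ka^2/2+O(\log\ka).
\end{equation}
The upper bound holds because $I$ is bounded and $|I(x)|\le Ce^{-x^2}$ for
$x\ge0$. For the lower bound let $\ka$ be large and choose
$x_0\in[\frac\ka2,\frac\ka2+1]$ with $\cos(ax_0^{2m})=1$. On the interval
$J=[x_0,x_0+x_0^{-2m}]$ we have $-I'=q\ge\frac12e^{-x_0^2}$. Hence
$\int_JI^2dx\ge cx_0^{-6m}e^{-2x_0^2}$. Since
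$2\ka x_0-2x_0^2\ge\ka^2/2-2$, we obtain \eqref{s2}.

Next we estimate $\wh q$. In i), with $\zeta=1+ia$,
$$
\wh q(2k)=\frac{\sqrt\pi}2\Big(\zeta^{-1/2}e^{-k^2/\zeta}
+\ol\zeta^{\,-1/2}e^{-k^2/\ol\zeta}\Big).
$$
Therefore
\begin{equation}\label{qi}
|\sigma_1|\le\sqrt\pi\,e^{\ka^2/(1+a^2)},\qquad
|\wh q(2k)|\le\sqrt\pi\,e^{|k|^2/a}.
\end{equation}
In ii), $\wh q(k)=\sum_\pm\int_0^\infty e^{-x^2\pm ix^{2m}}\cos(kx)\,dx$. We
rotate the rays of integration by the angles $\pm\pi/(4m)$ and get
\begin{equation}\label{qii}
|\wh q(k)|\le2\int_0^\infty e^{-\rho^{2m}+|k|\rho}\,d\rho
\le C\exp\big(C|k|^{2m/(2m-1)}\big).
\end{equation}

In both cases $\sigma_1=o(\sigma_2)$; in i) this uses $a>1$. So \eqref{w} and
\eqref{s2} give $\log|w(-i\ka)|=\ka^2+O(\log\ka)$, and Lemma \ref{L1} yields
\begin{equation}\label{Sw}
\Sigma(r,w)=\frac2\pi\log r+O(1).
\end{equation}
If $\cN(r,w)\le cr^2$ for large $r$, then
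$\Sigma(r,w)\le\sum_{|k_n|\le r}|k_n|^{-2}\le2c\log r+O(1)$. Hence
$\limsup r^{-2}\cN(r,w)\ge1/\pi$. Also, by \eqref{Sw} there is $B>1$ such that
$\Sigma(r,w)-\Sigma(r/B,w)\ge1$ for all large $r$. Each term in this difference
is at most $(B/r)^2$, so $\cN(r,w)\ge(r/B)^2$. The bound $\cN(r,w)=O(r^2)$ is
contained in \eqref{J}.

It remains to treat $\Phi$. In i), the first bound in \eqref{qi} and Lemma
\ref{L1} with $\alpha=2/(1+a^2)$ give the second part of \eqref{i}. The
function $\Phi$ is even and $\Phi(0)\ge1$. So the Jensen formula on the disc of
radius $\sqrt e\,r$ gives
$$
\cN(r,\Phi)\le\max_{|k|=\sqrt e\,r}\log|\Phi(k)| .
$$
By \eqref{qi} the right side is at most $2er^2/a+C$ in i). By \eqref{qii} it is
$O(r^{2m/(2m-1)})$ in ii).

iii) Explicit Gaussian integrals give
$$
\int_\R e^{2\ka x}p'\,dx=O(\ka^2e^{\ka^2/5}),\qquad
\log\int_\R e^{2\ka x}p^2dx=\ka^2/2+O(\log\ka).
$$
Hence $\log\Phi(-i\ka)=\ka^2+O(\log\ka)$. On the other hand,
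$I=-p+\int_x^\infty p^2dt$. So $I^2-p^2$ is bounded, and it is
$O(x^2e^{-3x^2})$ as $x\to+\infty$. Thus
$$
\sigma_1-\sigma_2=\int_\R e^{2\ka x}(p'+p^2-I^2)\,dx=O(\ka^2e^{\ka^2/3}),
$$
and \eqref{w} gives $\log|w(-i\ka)|\le\frac23\ka^2+O(\log\ka)$. Both claims now
follow from Lemma \ref{L1}. \qed

\medskip

{\bf Proof of Theorem \ref{T2}.} If $q$ realizes $\La$, then $\La$ is a
subsequence of its resonances. So Lemma \ref{L6} gives the necessity in i) and
ii), and the inequality $\ge$ in \eqref{rad}.

For the converse take $Q$ from Theorem \ref{T3}. Under \eqref{L} we take
$Q\in\cE_\g^{10}$ for some $\g$. Under \eqref{LL} we take $Q\in\cE_\g^\infty$
with an arbitrary $\g>\g_*(\La)$, and we call this the smooth case. Let $a$ and
$b$ be given by Lemma \ref{L4}. Since $a(-k)\ne0$ in $\C_-$, the function $a$
vanishes on $\La$. It suffices to construct, for any $\ve>0$, a potential
supported in $[0,\g+\ve]$ that realizes $\La$ and is smooth in the smooth case.

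\emph{Case 2.} Apply Lemma \ref{L7} to $f=a$.

\emph{Case 1.} On $\R$ we have $|a|^2-|b|^2=1$, and $kb(k)\to0$ as
$k\to\infty$ in $\ol{\C_+}$. By the maximum principle $|b|<|a|$ in $\ol{\C_+}$.
So Lemma \ref{L7} applies to $f=a+b$ and gives a potential $q$ on $\R_+$. The
function $ik(a-b)/(a+b)$ satisfies \eqref{m}, hence it equals $m$, and
$\psi_+'(0,k)=ik(a-b)$. Extend $q$ by zero to $x<0$. Then
$$
w(k)=ik\psi_+(0,k)+\psi_+'(0,k)=2ik\,a(k),
$$
so $q$ realizes $\La$.

In the smooth case we must check the point $x=0$. There
$m(i\ka)+\ka=2\ka b(i\ka)/f(i\ka)=O(\ka^{-n})$ for every $n$. On the other hand,
$$
m(i\ka)+\ka=-\int_0^\g e^{-\ka x}q(x)\frac{\psi_+(x,i\ka)}{\psi_+(0,i\ka)}\,dx
=-\int_0^\g e^{-2\ka x}q(x)\big(1+O(1/\ka)\big)\,dx .
$$
If $q^{(j)}(+0)$ were the first non-zero derivative, the right side would be
asymptotic to $-q^{(j)}(+0)(2\ka)^{-j-1}$. So all derivatives vanish at $0$,
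and $q\in C_0^\infty(\R)$.

\emph{Case 3.} Let $\vp$ be as in \eqref{phi}. For $0\le\tau<1$ define
$Q_\tau$ by
$$
1+Q_\tau(k)=\big(1+Q(k)\big)\big(1-\tau\vp(k)\vp(-k)\big).
$$
It belongs to the same class as $Q$, with $\g+\ve$ in place of $\g$. Since
$|\vp|\le1$ on $\R$, we have $Q_\tau>-1$ there. The integral
$$
X(\tau)=\int_\R\Big(\frac1{1+Q_\tau(t)}-1\Big)dt
$$
is continuous in $\tau$ and negative at $\tau=0$. It tends to $+\infty$ as
$\tau\to1$, because $1-|\vp(t)|^2=O(t^2)$. Fix $\tau$ with $X(\tau)=0$.

By Lemma \ref{L4}, $1+Q_\tau(k)=f(k)f(-k)$, where $f$ vanishes on $\La$ and
satisfies the assumptions of Lemma \ref{L7} with $\g+\ve$. Let $q$ be the
corresponding potential. By \eqref{m},
$$
m(k)-ik=\frac1\pi\int_\R\frac{t\,(|f(t)|^{-2}-1)}{t-k}\,dt ,
$$
and so $m(0)=X(\tau)/\pi=0$.

The Dirichlet operator has no negative eigenvalues and $f(0)\ne0$. By Sturm's
oscillation theorem, $\psi_+(x,0)>0$ for all $x\ge0$. Put
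$p=\psi_+'(\cdot,0)/\psi_+(\cdot,0)$. Then $q=p^2+p'$, $p(0)=m(0)=0$, and $p=0$
for $x\ge\g+\ve$. The Darboux transform
$$
\wt q=p^2-p',\qquad \wt\psi_+=\frac{\psi_+'-p\psi_+}{ik}
$$
gives a real potential $\wt q$ supported in $[0,\g+\ve]$ together with its Jost
solution, and $\wt q$ is smooth if $q$ is. Finally,
$\wt\psi_+'+p\wt\psi_+=ik\psi_+$. At $x=0$ this reads $\wt\psi_+'(0,k)=ikf(k)$,
so $\wt q$ realizes $\La$ in Case 3. \qed

\end{document}
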